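# Multi-front entire solutions of the periodic bistable competition–diffusion system at every wave speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the time-periodic bistable Lotka–Volterra competition system on the line, Du, Li and Wang constructed two-front entire solutions. They assumed that the wave speed $c$ is nonzero and that the front satisfies a ratio condition. We remove both assumptions and classify all entire solutions that split into finitely many fronts as $t\to-\infty$. For $c\ne0$ there are at most two fronts, and their phases determine the solution. For $c=0$ there is an $N$-parameter family of $N$-front solutions for every $N$. We determine their gaps up to $o(1)$, including a $\log\log|t|$ term at resonance. When $c=0$, these solutions and the two stable states are the only entire solutions whose interface has bounded measure along a sequence of times tending to $-\infty$.

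## 1. Introduction

### 1.1 Setting

Consider
$$
\partial_tn_1=d_1\partial_x^2n_1+n_1(r_1-a_1n_1-b_1n_2),\qquad
\partial_tn_2=d_2\partial_x^2n_2+n_2(r_2-a_2n_1-b_2n_2),\qquad x\in\mathbb R .
$$
Here $d_i>0$, and $r_i,a_i,b_i$ are Hölder continuous $T$-periodic functions of $t$ with $a_i,b_i>0$ and $\overline{r_i}>0$. A bar denotes the mean over one period. Let $(p(t),0)$ and $(0,q(t))$ be the semitrivial periodic solutions. Then $u=(n_1/p,\,1-n_2/q)$ solves
$$
u_t=Du_{xx}+f(t,u),\qquad D=\operatorname{diag}(d_1,d_2),\tag{1}
$$
$$
f_1=u_1\,[a_1p(1-u_1)-b_1q(1-u_2)],\qquad f_2=(1-u_2)\,[a_2pu_1-b_2qu_2].
$$
All solutions of (1) below take values in $[0,1]^2$. By comparison with the logistic equations, this covers every bounded nonnegative entire solution $(n_1,n_2)$.

Write $\mathbf 0=(0,0)$, $\mathbf 1=(1,1)$ and $A_e=f_u(t,e)$, so that
$$
A_{\mathbf 0}=\begin{pmatrix}a_1p-b_1q&0\\ a_2p&-b_2q\end{pmatrix},\qquad
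A_{\mathbf 1}=\begin{pmatrix}-a_1p&b_1q\\ 0&b_2q-a_2p\end{pmatrix}.
$$
Put $\kappa_i(e)=-\overline{(A_e)_{ii}}$. Vector inequalities are componentwise, $|\cdot|$ is the maximum norm, and $\|\cdot\|$ is the supremum norm. We assume only the following.

**(H1)** Both states are linearly stable: $\overline{b_1q}>\overline{r_1}$ and $\overline{a_2p}>\overline{r_2}$. Equivalently, all $\kappa_i(e)$ are positive.

**(H2)** There is a front $u=\Phi(t,x-ct)$, where $\Phi=(P,Q)$ is $T$-periodic in $t$, $\Phi_z>0$, and $\Phi(t,-\infty)=\mathbf 0$, $\Phi(t,+\infty)=\mathbf 1$ uniformly in $t$.

By Bao and Wang [1], both hold under conditions (A1)–(A3) of [8]. For constant coefficients, (H1) implies (H2) [12, 15].

### 1.2 Previous results

Du, Li and Wang [8, Theorems 1.5 and 1.6] constructed entire solutions of (1) that behave like two approaching fronts as $t\to-\infty$. They assume (A1)–(A3), $c\ne0$, and the ratio condition
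$$
\inf_{t,\,z\le0}P/Q>0\quad\text{if }c<0,\qquad \inf_{t,\,z\ge0}(1-Q)/(1-P)>0\quad\text{if }c>0 .
$$
By their tail asymptotics, this condition requires a particular strict ordering of two decay exponents. It goes back to Morita and Tachibana [16], who treated constant coefficients. In that case Wang and Li [19] removed it in part. Later work on (1) treats diverging fronts and threshold phenomena [17], and entire solutions in higher dimensions [18].

For scalar autonomous equations, two-front solutions are well understood, including when $c=0$ (Yagisita [20], Chen and Guo [5], Chen, Guo and Ninomiya [6]). Del Pino and Gkikas [7] constructed symmetric $N$-layer ancient solutions of the Allen–Cahn equation. Slow motion of layers is studied in [4, 11], weak interaction in autonomous systems in [9], and slow motion in gradient systems in [3]. For (1), neither an energy nor a zero-number argument is available.

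### 1.3 Results

Fix $N\ge1$ and a *type* $e_0\in\{\mathbf 0,\mathbf 1\}$. Let $e_0,\dots,e_N$ alternate between $\mathbf 0$ and $\mathbf 1$. Put $\sigma_j=1$ if $e_j=\mathbf 1$, and $\sigma_j=-1$ otherwise. For $\xi\in\mathbb R^N$ let $\ell_j=\xi_{j+1}-\xi_j$ and $\ell(\xi)=\min_j\ell_j$, with $\ell=\infty$ if $N=1$. Define
$$
U(t,x;\xi)=\sum_{j=1}^N\Phi\big(t,\sigma_j(x-\xi_j)\big)-\sum_{j=1}^{N-1}e_j .
$$
An entire solution $u$ is an **$N$-front solution** of type $e_0$ if there are positions $\xi(t)$ such that
$$
\ell(\xi(t))\to\infty\quad\text{and}\quad\|u(t)-U(t,\cdot\,;\xi(t))\|\to0\qquad(t\to-\infty).
$$
No rate, symmetry or law of motion is assumed. For every $c$, the one-front solutions are exactly the fronts $\Phi(t,\pm x-ct+a)$; see the end of Section 4.

**Theorem 1 (nonzero speed).** *Assume (H1), (H2) and $c<0$. For $\theta\in\mathbb R^2$ put*
$$
\underline W_\theta(t,x)=\max\{\Phi(t,x-ct+\theta_1),\ \Phi(t,-x-ct+\theta_2)\}.
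$$

*(a) There is exactly one entire solution $W_\theta$ with $\|W_\theta(t)-\underline W_\theta(t)\|\to0$ as $t\to-\infty$. With $C,\alpha>0$ independent of $\theta$,*
$$
0\le W_\theta-\underline W_\theta\le Ce^{-\alpha(2ct-\theta_1-\theta_2)}\quad\text{on }\mathbb R^2.\tag{2}
$$

*(b) We have $\mathbf 0<W_\theta<\mathbf 1$ and $W_\theta(t+T,x)>W_\theta(t,x)$, and $W_\theta$ is strictly increasing in $\theta_1$ and $\theta_2$. For $k\in\mathbb Z$ and $a\in\mathbb R$,*
$$
W_\theta(t+kT,x+a)=W_{(\theta_1+a-ckT,\;\theta_2-a-ckT)}(t,x),\qquad W_\theta(t,-x)=W_{(\theta_2,\theta_1)}(t,x).
$$

*(c) Every $N$-front solution with $N\ge2$ is one of the $W_\theta$.*

The case $c>0$ follows by exchanging the species. This replaces the maximum by a minimum and reverses the monotonicity in time. Parts (a) and (b) imply all the conclusions of [8, Theorems 1.5 and 1.6], with no ratio condition.

For $c=0$ define
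$$
\nu(e)=\min_{i=1,2}\sqrt{\kappa_i(e)/d_i},\qquad m(e)=\begin{cases}1&\text{if }\kappa_1(e)/d_1=\kappa_2(e)/d_2,\\0&\text{otherwise.}\end{cases}
$$
Let $\gamma(e)>0$ be the constant of Lemma 8. Write $\nu_j,m_j,\gamma_j$ for the values at $e_j$. For $0\le j\le N$ put
$$
\beta_j=\sum_{k=1}^{N-1}\frac{\min(j,k)\,(N-\max(j,k))}{N\nu_k}.
$$
Then $\beta_0=\beta_N=0$, and for $0<j<N$,
$$
\beta_j>0,\qquad 2\beta_j-\beta_{j-1}-\beta_{j+1}=1/\nu_j.\tag{3}
$$

**Theorem 2 (zero speed).** *Assume (H1), (H2) and $c=0$. Fix $N\ge2$ and a type $e_0$.*

*(a) There are $L,C,\alpha>0$ and $N$-front solutions $W^\xi$, indexed by $\{\xi\in\mathbb R^N:\ell(\xi)>L\}$, with*
$$
\|W^\xi(0)-U(0,\cdot\,;\xi)\|\le Ce^{-\alpha\ell(\xi)}.
$$
*The map $\xi\mapsto W^\xi(0)$ is injective and Lipschitz. If $u$ is any $N$-front solution of this type, then for each large integer $n$ there is exactly one $\xi$ with $u(\cdot-nT,\cdot)=W^\xi$.*

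*(b) For every $N$-front solution, as $t\to-\infty$ the sum $\sum_j\xi_j(t)$ has a finite limit, and*
$$
\xi_{j+1}(t)-\xi_j(t)=\frac1{\nu_j}\Big(\log|t|+m_j\log\log|t|+\log\frac{\gamma_j}{\beta_j\nu_j^{m_j}}\Big)+o(1).\tag{4}
$$

*(c) As $t\to+\infty$, every $N$-front solution converges uniformly to $e_0$ if $N$ is even, and to a standing front if $N$ is odd.*

**Theorem 3 (Liouville theorem).** *Assume (H1), (H2) and $c=0$. There is $\varepsilon_*>0$ such that an entire solution satisfies*
$$
\liminf_{t\to-\infty}\ \operatorname{meas}\{x:\operatorname{dist}(u(t,x),\{\mathbf 0,\mathbf 1\})>\varepsilon_*\}<\infty
$$
*if and only if it is $\mathbf 0$, $\mathbf 1$, or an $N$-front solution for some $N\ge1$.*

To our knowledge, Theorems 2 and 3 are new even for constant coefficients. We do not address the existence of the front or the sign of $c$ in general.

**Example.** Take $d_1=d_2=1$, $r_1=r_2=r(t)$, $a_1=b_2=a(t)$ and $a_2=b_1=ka(t)$. Then (H1) and (H2) hold for $1<k<2$ by [1], and for all $k>1$ if the coefficients are constant. Symmetry and Lemma 2(b) force $c=0$. For $r=a=1$ and $k=2$, each gap equals $\log|t|+\log\log|t|+\text{const}+o(1)$.

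**Methods.** We use the barriers of Fife and McLeod [10], the sliding method [2], and a reduction to front positions in the spirit of [4, 9, 11]. The first-order Toda system that appears in [7] is the model for our law of motion. Prescribing the positions at one time by a topological argument parallels the treatment of kink clusters by Jendrej and Lawrie [14].

## 2. Comparison and relaxation

The constants $C,\alpha>0$ depend only on the system, $\Phi$ and $N$, and $\alpha$ may be decreased finitely many times. Parabolic estimates bound all $x$-derivatives of entire solutions and give locally uniform compactness. We use three structural facts.

*Symmetry.* The map $(u_1,u_2)\mapsto(1-u_2,1-u_1)$ exchanges the species. Combined with $x\mapsto-x$, it preserves our hypotheses, exchanges $\mathbf 0$ and $\mathbf 1$, and replaces $c$ by $-c$.

*Comparison.* If $u\in[0,1]^2$ and $v\in\mathbb R^2$, then $f(t,v)-f(t,u)=G\,(v-u)$ for a locally bounded matrix $G$ with $G_{12}=b_1qu_1\ge0$ and $G_{21}=a_2p(1-u_2)\ge0$. So a solution can be compared with any bounded sub- or supersolution, even one that leaves $[0,1]^2$.

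If $\mathbf 0<u<\mathbf 1$, both off-diagonal entries are positive. By the strong maximum principle, a solution that is ordered with $u$ and touches it in one component then coincides with it.

*Quadratic structure.* The symmetric bilinear map $\Gamma=f_{uu}$ depends only on $t$. For $e\in\{\mathbf 0,\mathbf 1\}$,
$$
f(t,e+v)=A_ev+\tfrac12\Gamma(v,v),\qquad f_u(t,e+v)=A_e+\Gamma(v,\cdot).\tag{5}
$$

Let $\chi_e(t)$ be the positive periodic vector with components $k_i\exp\int_0^t((A_e)_{ii}+\kappa_i(e))$. Since $A_e$ is triangular, a suitable choice of $k_1,k_2>0$ gives $\chi_e'>A_e\chi_e$. Hence there are $\lambda,\varepsilon_1>0$ with
$$
\chi_e'\ge(f_u(t,v)+3\lambda)\chi_e\qquad\text{for }|v-e|\le\varepsilon_1.\tag{6}
$$
Let $\chi(t,z)$ be a convex combination of $\chi_{\mathbf 0}$ and $\chi_{\mathbf 1}$, with smooth weights depending on $z$, equal to $\chi_{\mathbf 0}$ for $z\le-1$ and to $\chi_{\mathbf 1}$ for $z\ge1$. Fix $R>2$ so that $\Phi$ is within $\varepsilon_1/2$ of its limits for $|z|\ge R-1$. The linearization at the front is
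$$
v_t=Dv_{zz}+cv_z+f_u(t,\Phi)v.\tag{7}
$$

**Lemma 1.** *There are $K,\bar\delta>0$ such that, for $0<\delta\le\bar\delta$ and $a,s\in\mathbb R$, the functions*
$$
u^\pm=\Phi(t,z^\pm)\pm\delta e^{-\lambda(t-s)}\chi(t,z^\pm),\qquad z^\pm=x-ct+a\pm K\delta(1-e^{-\lambda(t-s)}),
$$
*are a supersolution and a subsolution of (1) for $t\ge s$. Also, $e^{-\lambda t}\chi+K(1-e^{-\lambda t})\Phi_z$ is a supersolution of (7).*

*Proof.* If $K\delta\le1$, then $u_t^\pm-Du^\pm_{xx}-f(t,u^\pm)$ equals $\pm\delta e^{-\lambda(t-s)}$ times
$$
K\lambda\Phi_z+\chi_t-\lambda\chi-\tilde A\chi+O(|\chi_z|+|\chi_{zz}|).
$$
Here $\tilde A$ is the average of $f_u$ on the segment from $\Phi$ to $u^\pm$. For $|z^\pm|\ge R$ and small $\delta$, the expression is positive by (6). For $|z^\pm|\le R$ it is positive when $K$ is large, since $\Phi_z$ has a positive lower bound there. The linear computation is the same. ∎

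**Lemma 2.** *There is $\varepsilon_0\in(0,\frac14)$ such that the following hold for every solution $u$ on $t\ge s$ and every $e\in\{\mathbf 0,\mathbf 1\}$.*

*(a) If $\|u(s)-e\|\le\varepsilon_0$, then $\|u(t)-e\|\le Ce^{-\lambda(t-s)}$.*

*(b) If $u(s,x)$ is within $\varepsilon_0$ of $\mathbf 0$ for $x$ near $-\infty$ and of $\mathbf 1$ for $x$ near $+\infty$, then $\|u(t)-\Phi(t,\cdot-ct+a)\|\to0$ as $t\to\infty$, for some $a$.*

*(c) If $c=0$ and $|u(s,x)-e|\le\varepsilon_0$ for large $|x|$, then $\|u(t)-e\|\to0$ as $t\to\infty$.*

*Proof.* Part (a) follows by comparison with $e\pm C\varepsilon_0e^{-\lambda(t-s)}\chi_e$. For (b) and (c), take $\varepsilon_0<\bar\delta\min_i\inf\chi_i$ and work in the frame $z=x-ct$.

*Claim.* Let $v\not\equiv\mathbf 0$ be an entire solution lying below a translate of $\Phi$. Then there are $a\in\mathbb R$ and integers $k_n$ such that $v(k_nT,\cdot)\to\Phi(0,\cdot+a)$ locally uniformly.

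To prove this, take the least $a$ with $v\le\Phi(\cdot,\cdot+a)$, and translate so that $a=0$. Suppose both components of $\Phi-v$ have positive infimum on $\mathbb R\times[-R,R]$. For small $\eta>0$ we then have $v\le\Phi(t,z-\eta)$ on that strip, and $v\le\Phi(t,z-\eta)+C\eta\chi$ everywhere. By (6),
$$
\Phi(t,z-\eta)+C\eta e^{-\lambda(t-t_0)}\chi
$$
is a supersolution on $\{|z|\ge R,\ t\ge t_0\}$. Comparing and letting $t_0\to-\infty$ gives $v\le\Phi(t,z-\eta)$ everywhere. This contradicts minimality.

So one of the infima is zero. A limit of translates $v(\cdot+k_nT,\cdot)$ then touches $\Phi$, and therefore equals $\Phi$. This proves the claim.

(b) Lemma 1 traps $u$ between two translates of $\Phi$, up to $O(e^{-\lambda t})$. Apply the claim to a limit of $u(\cdot+kT,\cdot)$ as $k\to\infty$. A diagonal argument gives $k_n\to\infty$ with $u(k_nT,\cdot)\to\Phi(0,\cdot+a)$ locally uniformly. The trapping makes this convergence uniform. Lemma 1, started at $k_nT$ with arbitrarily small $\delta$, proves (b).

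(c) By symmetry let $e=\mathbf 0$. Lemma 1 and its reflection give $u\le\Phi(t,\pm x+a)+Ce^{-\lambda t}$ for both signs. Every limit $v$ of $u(\cdot+kT,\cdot)$ thus satisfies $v\le\Phi(t,\pm x+a)$. The conclusion of the claim is incompatible with $v\le\Phi(t,-x+a)$, so $v\equiv\mathbf 0$. The two upper bounds make the convergence uniform. ∎

## 3. A spectral gap

Any system $v_t=Dv_{xx}+G(t,x)v$ with bounded $G$ has a kernel with a Gaussian upper bound on bounded time intervals. This follows by summing the Duhamel series, since every composition of the two heat kernels is bounded by a fixed multiple of the kernel with diffusivity $\max_id_i$.

Let $\mathcal U(t,s)$ be the evolution operator of (7). Put $M=\mathcal U(T,0)$ and $\varphi=\Phi_z(0,\cdot)$, so that $M\varphi=\varphi$.

**Lemma 3.** *There is a positive $T$-periodic solution $\psi$ of*
$$
-\psi_t=D\psi_{zz}-c\psi_z+f_u(t,\Phi)^{\mathsf T}\psi
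$$
*with $\int\psi\cdot\Phi_z\,dz=1$, such that for bounded $v$,*
$$
\Big\|M^nv-\varphi\int\psi(0,z)\cdot v(z)\,dz\Big\|\le Ce^{-\alpha n}\|v\|.\tag{8}
$$
*The functions $\Phi_z$ and $\psi$, and their first two $z$-derivatives, are $O(e^{-\alpha|z|})$.*

*Proof.* We use Harris' theorem in the following form [13, Theorems 1.2 and 3.2]. Suppose a Markov kernel $\mathcal P$ and a function $V\ge0$ satisfy $\mathcal PV\le\varrho V+K$ with $0<\varrho<1$. Suppose also that, on each sublevel set of $V$, the measures $\mathcal P(x,\cdot)$ dominate a common nonzero measure. Then $\mathcal P$ has an invariant probability $\pi$ with $\pi(V)<\infty$, and
$$
|\mathcal P^ng-\pi(g)|\le Ce^{-\alpha n}(1+V)\,\sup\frac{|g|}{1+V}.
$$

Regard vector functions as scalar functions on $\mathbb R\times\{1,2\}$. Set
$$
\mathcal Pg=\varphi^{-1}M(\varphi g),\qquad V=\chi(0,\cdot)/\varphi .
$$
Then $\mathcal P$ is a Markov kernel, and Lemma 1 gives $\mathcal PV\le e^{-\lambda T}V+K$. The sublevel sets of $V$ are bounded because $\varphi(\pm\infty)=0$.

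The heat kernels and the coupling $a_2p(1-Q)$ are positive. Hence for $v\ge0$ and any $R'$, Duhamel's formula gives
$$
(Mv)_i(z)\ge c_{R'}\int_0^1v_1\qquad(|z|\le R',\ i=1,2)
$$
with $c_{R'}>0$. This is the required domination.

The function $\varphi(1+V)$ is bounded above and away from zero. So Harris' theorem gives (8), with the finite $M^*$-invariant measure $\pi/\varphi$ in place of $\psi(0,z)\,dz$.

Set $\psi(t)=\mathcal U(kT,t)^*(\pi/\varphi)$ for any integer $k>t/T$. This is independent of $k$ and periodic in $t$. By the Gaussian bound and parabolic regularity, it is a bounded classical solution of the adjoint system. It is positive by the strong maximum principle.

For small $\alpha$, (6) shows that $C(e^{-\alpha|z|}+e^{-\lambda(t-t_0)})\chi$ is a supersolution of (7) on $|z|\ge R$. Compare it with $\Phi_z$ and let $t_0\to-\infty$ to obtain the decay of $\Phi_z$. The same argument applies to $\psi(-t,z)$, since $A_e(-t)^{\mathsf T}$ is also triangular and cooperative with negative diagonal means. Interior estimates give the derivative bounds. ∎

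Fix $\tau=n_0T$, where $n_0\ge1$ is an integer such that $Ce^{-\alpha n_0}\le\frac1{10}$ in (8). Let $S$ be the solution map of (1) from time $0$ to time $\tau$.

## 4. Dynamics near well-separated fronts

In this section $c$ is arbitrary, and $N$ and the type are fixed. Write $U_\xi=U(0,\cdot\,;\xi)$. Define $\Pi_\xi:C_b(\mathbb R;\mathbb R^2)\to\mathbb R^N$ by
$$
(\Pi_\xi v)_j=-\sigma_j\int\psi\big(0,\sigma_j(x-\xi_j)\big)\cdot v(x)\,dx .
$$
Lemma 3 gives $\Pi_\xi\,\partial_\xi U_\xi=I+O(e^{-\alpha\ell(\xi)})$.

Define $z_0(t)$ by $P(t,z_0(t))=\frac12$. When the gaps are large, the first component of $U(t,\cdot\,;\xi)$ is close to $\frac12$ precisely near the points $\xi_j+\sigma_jz_0(t)$. Therefore, uniformly in $t$,
$$
\ell(\xi),\ell(\eta)\to\infty\ \text{ and }\ \|U(t,\cdot\,;\xi)-U(t,\cdot\,;\eta)\|\to0\quad\Longrightarrow\quad|\xi-\eta|\to0.\tag{9}
$$

**Lemma 4.** *For small $\delta_*$ and large $L_*$, let $\mathcal N$ be the set of $u$ such that $\|u-U_\eta\|<\delta_*$ for some $\eta$ with $\ell(\eta)>L_*$. There is a $C^1$ map $\Xi:\mathcal N\to\mathbb R^N$ for which $\xi=\Xi(u)$ is the unique solution near $\eta$ of $\Pi_\xi(u-U_\xi)=0$. For every such $\eta$,*
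$$
|\Xi(u)-\eta|\le C\|u-U_\eta\|,\qquad \Xi'(u)=\Pi_\eta+O\big(e^{-\alpha\ell(\eta)}+\|u-U_\eta\|\big).\tag{10}
$$

*Proof.* The function $H(\xi,u)=\Pi_\xi(u-U_\xi)$ satisfies
$$
\partial_\xi H=-I+O\big(e^{-\alpha\ell(\xi)}+\|u-U_\xi\|\big),\qquad \partial_uH=\Pi_\xi .
$$
So $\xi\mapsto\xi+H(\xi,u)$ is a contraction on a ball of small fixed radius about $\eta$. The implicit function theorem gives (10). By (9), the solution does not depend on the choice of $\eta$. ∎

We call $\xi=\Xi(u)$ and $w=u-U_\xi$ the *coordinates* of $u$. Put $\omega(u)=e^{-\alpha\ell(\xi)}+\|w\|$. Define the tube
$$
\mathcal T=\{u=U_\xi+w:\ \mathbf 0\le u\le\mathbf 1,\ \ \ell(\xi)\ge L_0,\ \ \|w\|\le\delta_0,\ \ \Pi_\xi w=0\}.
$$
We first choose $\delta_0\le\varepsilon_0/2$ small and then $L_0$ large, subject to finitely many requirements below.

Given $\xi$, for $0\le t\le\tau$ let $\Phi_j$ and $\psi_j$ denote $\Phi$ and $\psi$ evaluated at $(t,\sigma_j(x-\xi_j)-ct)$. Put
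$$
\hat U(t)=U(t,\cdot\,;\xi+ct\sigma),\qquad \hat\xi=\xi+c\tau\sigma,\qquad \sigma=(\sigma_1,\dots,\sigma_N).
$$
The residual $E=D\hat U_{xx}+f(t,\hat U)-\hat U_t$ equals $f(t,\hat U)-\sum_jf(t,\Phi_j)$. It has the exact form
$$
E=\sum_{i<k}E_{ik},\qquad E_{ik}=\Gamma(\Phi_i-e_i,\ \Phi_k-e_{k-1}).\tag{11}
$$
To check this, write $\hat U=e_0+\sum_k(\Phi_k-e_{k-1})$. By (5), expand $f(t,\hat U)$ at $e_0$ and $f(t,\Phi_k)$ at $e_{k-1}$. Then use $A_{e_{k-1}}=A_{e_0}+\sum_{i<k}\Gamma(e_i-e_{i-1},\cdot)$.

In particular $\|E\|\le Ce^{-\alpha\ell(\xi)}$, where the norm is taken over $[0,\tau]\times\mathbb R$.

**Lemma 5.** *If $u\in\mathcal T$, then $Su\in\mathcal N$, and its coordinates $(\xi^+,w^+)$ satisfy*
$$
\xi_j^+=\hat\xi_j-\sigma_j\int_0^\tau\!\!\int\psi_j\cdot E\,dx\,dt+O\big(\omega(u)(\|w\|+\|E\|)\big),\tag{12}
$$
$$
\|w^+\|\le\tfrac14\|w\|+C\|E\|.\tag{13}
$$
*If also $\tilde u\in\mathcal T$, and $\omega=\omega(u)+\omega(\tilde u)$, then*
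$$
|(\tilde\xi^+-\xi^+)-(\tilde\xi-\xi)|\le C\sqrt\omega\,\|\tilde u-u\|,\tag{14}
$$
$$
\|S\tilde u-Su\|\le\tfrac14\|\tilde u-u\|+C|\tilde\xi-\xi|.\tag{15}
$$
*The constants do not depend on $\delta_0$ or $L_0$.*

*Proof.* Write $\ell=\ell(\xi)$. Let $\mathcal V$ and $\mathcal V_j$ be the evolution operators of (1) linearized at $\hat U$ and at $\Phi_j$. Put $B=\mathcal V(\tau,0)$. Let $J_j$ be the set of points for which $\xi_j$ is a nearest position.

Within distance $\ell/4$ of $J_j$ we have $|\hat U-\Phi_j|\le Ce^{-\alpha\ell}$. Duhamel's formula and the Gaussian bound therefore give
$$
|\mathcal V(t,s)v-\mathcal V_j(t,s)v|\le Ce^{-\alpha\ell}\|v\|\quad\text{on }J_j,\qquad0\le s\le t\le\tau .
$$
The pairing with $\psi_j$ is conserved by $\mathcal V_j$, and $\psi_j$ has mass $O(e^{-\alpha\ell})$ outside $J_j$. Together with (8), this yields
$$
\begin{aligned}
\|Bv\|&\le\tfrac18\|v\|+C|\Pi_\xi v|,\\
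\big(\Pi_{\hat\xi}\mathcal V(\tau,s)v\big)_j&=-\sigma_j\int\psi_j(s)\cdot v\,dx+O(e^{-\alpha\ell}\|v\|).
\end{aligned}\tag{16}
$$

The difference $v(t)=u(t)-\hat U(t)$ is bounded and solves
$$
v_t=Dv_{xx}+f_u(t,\hat U)v+\tfrac12\Gamma(v,v)+E,\qquad v(0)=w .
$$
Gronwall's inequality gives
$$
\|u(t)-\hat U(t)\|\le C(\|w\|+\|E\|)\qquad(0\le t\le\tau).\tag{17}
$$
Hence $Su\in\mathcal N$, and
$$
v(\tau)=Bw+\int_0^\tau\mathcal V(\tau,s)E(s)\,ds+O\big((\|w\|+\|E\|)^2\big).
$$
By (10), $\xi^+=\hat\xi+\Pi_{\hat\xi}v(\tau)+O(\omega(u)\|v(\tau)\|)$. Since $\Pi_\xi w=0$, (16) gives (12). Then (13) follows from (12), (16) and $\|w^+\|\le\|v(\tau)\|+C|\xi^+-\hat\xi|$.

Now put $g=\tilde u-u$. Suppose first that $\|g\|\le\sqrt\omega$. The difference of the two solutions satisfies a linear system with coefficient matrix $f_u(t,\hat U)+O(\sqrt\omega)$. By this and (10), the following hold up to errors $O(\sqrt\omega\|g\|)$:
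$$
S\tilde u-Su=Bg,\qquad\tilde\xi-\xi=\Pi_\xi g,\qquad\tilde\xi^+-\xi^+=\Pi_{\hat\xi}Bg .
$$
So (16) gives (14) and (15).

Suppose instead that $\|g\|>\sqrt\omega$. By (12), the left side of (14) is at most $C\omega\le C\sqrt\omega\|g\|$. Also
$$
\|g\|\le C|\tilde\xi-\xi|+\omega\le C|\tilde\xi-\xi|+\tfrac12\|g\|.
$$
Since $S$ is Lipschitz, (15) follows. ∎

By the choice of $\delta_0$ and $L_0$, we have $|\xi^+-\hat\xi|\le C\omega(u)\le\frac12$ and $\|w^+\|\le\delta_0$. Thus **an orbit can leave $\mathcal T$ only when a gap falls below $L_0$.**

A *backward orbit* is a sequence $(u^k)_{k\le0}$ in $\mathcal T$ with $u^{k+1}=Su^k$. We denote its coordinates by $(\xi^k,w^k)$.

**Lemma 6.** *Any two backward orbits satisfy $\|\tilde u^k-u^k\|\le C2^{|k|}|\tilde\xi^0-\xi^0|$ for all $k\le0$.*

*Proof.* Put $\Theta=\sup_k2^k\|\tilde u^k-u^k\|\le1$ and $\Delta=\sup_k2^k|\tilde\xi^k-\xi^k|$. Summing (14) backwards from $0$ gives
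$$
\Delta\le|\tilde\xi^0-\xi^0|+C(\delta_0+e^{-\alpha L_0})^{1/2}\,\Theta .
$$
By (15), $\Theta\le\frac12\Theta+2C\Delta$. For small $\delta_0$ and large $L_0$, these give $\Theta\le C|\tilde\xi^0-\xi^0|$. ∎

If $u$ is an $N$-front solution, Lemma 4 shows that $(u(k\tau-nT))_{k\le0}$ is a backward orbit for each large $n$. Iterating (13) along any backward orbit gives
$$
\|w^k\|\le C\sum_{i<k}4^{i-k}e^{-\alpha\ell(\xi^i)}.\tag{18}
$$
So by (17), a backward orbit with $\ell(\xi^k)\to\infty$ defines an $N$-front solution. For $N=1$, (18) gives $w^k=0$, so one-front solutions are fronts.

## 5. Proof of Theorem 1

Let $N=2$ and $e_0=\mathbf 1$. Put
$$
\eta^k=(\theta_2-ck\tau,\ ck\tau-\theta_1),\qquad\epsilon_k=e^{-\alpha\ell(\eta^k)} .
$$
Since $\ell(\eta^k)=2ck\tau-\theta_1-\theta_2$ and $c<0$, the sequence $\epsilon_k$ is geometric and increasing.

*Existence.* Let $u^{(n)}$ be the solution equal to $\underline W_\theta$ at time $-n\tau$. Comparison with each front gives $u^{(n)}\ge\underline W_\theta$. Hence $u^{(n)}$ increases with $n$ to an entire solution $W_\theta\ge\underline W_\theta$, which is nondecreasing in $\theta$.

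The sum of the two fronts differs from their maximum by their minimum. So for large $n$, the coordinates of $u^{(n)}(-n\tau)$ satisfy
$$
|\xi^{-n}-\eta^{-n}|+\|w^{-n}\|\le C\epsilon_{-n}.
$$
As long as the orbit is in $\mathcal T$ and $|\xi^k-\eta^k|\le1$, (13) gives $\|w^{k+1}\|\le\frac14\|w^k\|+C\epsilon_k$. Thus $\|w^{k+1}\|\le C\epsilon_{k+1}$. Summing (12) then gives
$$
|\xi^{k+1}-\eta^{k+1}|\le C\sum_{i\le k}\epsilon_i\le C\epsilon_{k+1}.
$$
By induction, these bounds hold until $\epsilon_k$ exceeds a positive constant independent of $n$ and $\theta$. With (17), and letting $n\to\infty$, we obtain (2) whenever $2ct-\theta_1-\theta_2$ is large. For the remaining times, (2) holds after increasing $C$.

*Uniqueness.* Consider two solutions asymptotic to $\underline W_\theta$. Their positions are $\eta^k+o(1)$ as $k\to-\infty$, so $\Delta_k=|\tilde\xi^k-\xi^k|\to0$. By (18), $\omega_k=\omega(u^k)+\omega(\tilde u^k)$ decays exponentially as $k\to-\infty$.

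Lemma 6, applied with final time $k\tau$, gives $\|\tilde u^k-u^k\|\le C\Delta_k$. So (14) yields
$$
\Delta_{k+1}\le(1+C\sqrt{\omega_k})\,\Delta_k .
$$
The product of these factors converges at $-\infty$. Hence $\Delta_k=0$ for all sufficiently negative $k$, and the solutions coincide. This proves (a).

*Part (b).* The identities follow from uniqueness. We have $W_\theta\ge\underline W_\theta>\mathbf 0$. Each component of $\mathbf 1-W_\theta$ is a nonnegative supersolution of a scalar linear equation. By (2) it is not identically zero at very negative times, so it is positive.

Distinct $\theta$ give distinct solutions, so strong comparison gives strict monotonicity in $\theta$. The first identity with $k=1$, $a=0$ then gives $W_\theta(t+T,x)>W_\theta(t,x)$.

*Part (c).* For an $N$-front solution of either type, (12) gives
$$
\ell_j^{k+1}-\ell_j^k=2c\tau\sigma_{j+1}+o(1)\qquad(k\to-\infty).
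$$
All gaps tend to $+\infty$ as $k\to-\infty$, so $c\sigma_{j+1}<0$ for $1\le j<N$. The signs alternate, which forces $N=2$ and $e_0=\mathbf 1$.

The gap then grows linearly in $|k|$. By (12) and (18), the differences $\xi^{k+1}-\xi^k-c\tau\sigma$ are summable. So $\xi^k-ck\tau\sigma$ has a limit, which we write as $(\theta_2,-\theta_1)$. By (17), the solution is asymptotic to $\underline W_\theta$, and hence equals $W_\theta$. ∎

## 6. The force between standing fronts

From now on $c=0$. In Lemmas 7 and 8, the symbols $\kappa_i,\nu,m$ without an argument refer to the state $\mathbf 0$. Put
$$
\mu_i=\sqrt{\kappa_i/d_i},\qquad\phi_i(t)=\exp\int_0^t\big((A_{\mathbf 0})_{ii}+\kappa_i\big),\qquad\mathcal L_i=\partial_t-d_i\partial_z^2+\kappa_i .
$$
Let $y$ be $T$-periodic in $t$, with $y$ and $y_z$ bounded. We need three scalar facts on $z\le0$.

**(S1)** If $\mathcal L_iy=O(e^{sz})$ with $0<s<\mu_i$, then $y=O(e^{sz})$.

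**(S2)** If $\mathcal L_iy=O(e^{sz})$ with $s>\mu_i$, then $y=ke^{\mu_iz}+O(e^{s'z})$ for a constant $k$ and some $s'>\mu_i$.

**(S3)** Suppose $y>0$ and, for one choice of sign, $\pm y_t-d_iy_{zz}+\kappa_iy\ge-o(1)\,y$ uniformly in $t$ as $z\to-\infty$. Then for every $s>\mu_i$ there is $c_s>0$ with $\bar y\ge c_se^{sz}$.

For (S1), compare with $\pm C(e^{sz}+e^{-\kappa_i(t-t_0)})$ and let $t_0\to-\infty$. For (S3), averaging gives $\bar y''\le s^2\bar y$ near $-\infty$, and the maximum principle applies.

For (S2), cut $y$ off so that it vanishes for $z\ge0$, and put $g=\mathcal L_iy$. The Fourier coefficients in $t$ satisfy $y_n=G_n*g_n$, where
$$
G_n(z)=\frac{e^{-\zeta_n|z|}}{2d_i\zeta_n},\qquad\zeta_n^2=\frac{\kappa_i+2\pi\mathrm in/T}{d_i},\qquad\operatorname{Re}\zeta_n>0 .
$$
For $n=0$, splitting the integral at $z$ gives
$$
\int e^{-\mu_i|z-x|}g_0(x)\,dx=e^{\mu_iz}\int e^{-\mu_ix}g_0(x)\,dx+O(e^{sz}).\tag{19}
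$$
Choose $\mu_i<s'<\min(s,\operatorname{Re}\zeta_1)$. For $n\ne0$ we have $\|e^{-s'z}G_n\|_{L^2}^2\le C|n|^{-3/2}$. Parseval's identity gives $\sum_n\|e^{-s'z}g_n\|_{L^2}^2<\infty$. By Cauchy–Schwarz, $\sum_{n\ne0}|y_n(z)|\le Ce^{s'z}$. This proves (S2).

**Lemma 7.** *There are $\vartheta\in(0,\alpha)$ and periodic vectors $h,\tilde h$ such that, for all $z\in\mathbb R$,*
$$
\Phi(t,z)=e^{\nu z}\big[(-z)^mh(t)+m\tilde h(t)\big]+O(e^{(\nu+\vartheta)z}).\tag{20}
$$
*Moreover $h\ge0$, $h'=(\nu^2D+A_{\mathbf 0})h$, and $h_i>0$ for some $i$ with $\mu_i=\nu$.*

*Proof.* For $z\ge0$ the estimate is trivial. Put $y_1=P/\phi_1$, $y_2=Q/\phi_2$ and $b=a_2p\,\phi_1/\phi_2>0$. By Lemma 3, on $z\le0$,
$$
\mathcal L_1y_1=O(e^{\alpha z}y_1),\qquad\mathcal L_2y_2=by_1+O(e^{\alpha z}y_2).
$$
Finitely many applications of (S1), followed by (S2), give $y_1=k_1e^{\mu_1z}+O(e^{sz})$ with $s>\mu_1$. By (S3), $k_1>0$. Similarly, (S1) gives $y_2=O(e^{sz})$ for all $s<\nu$. Therefore
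$$
\mathcal L_2y_2=k_1be^{\mu_1z}+O(e^{sz})\quad\text{for some }s>\nu .
$$
There are three cases.

- If $\mu_2<\mu_1$, then (S2) and (S3) give (20) with $h=(0,k_2\phi_2)$ and $k_2>0$.
- If $\mu_1<\mu_2$, let $r>0$ be the periodic solution of $r'+(\kappa_2-d_2\nu^2)r=k_1b$. Apply (S1) to $y_2-re^{\nu z}$. This gives (20) with $h=(k_1\phi_1,r\phi_2)$.
- If $\mu_1=\mu_2$, put $k_2=k_1\bar b/(2d_2\nu)>0$ and let $r$ be periodic with $r'=k_1(b-\bar b)$. Then $\mathcal L_2[(r-k_2z)e^{\nu z}]=k_1be^{\nu z}$. Apply (S2) to $y_2-(r-k_2z)e^{\nu z}$. This gives (20) with $m=1$ and $h=(0,k_2\phi_2)$.

In each case, the equation for $h$ follows from $\phi_i'=((A_{\mathbf 0})_{ii}+\kappa_i)\phi_i$. ∎

Define the interaction integrals
$$
I_{\mathbf 0}(\ell)=\frac1T\int_0^T\!\!\int\psi(t,z)\cdot\Gamma\big(\Phi(t,z),\Phi(t,-z-\ell)\big)\,dz\,dt,
$$
$$
I_{\mathbf 1}(\ell)=-\frac1T\int_0^T\!\!\int\psi(t,z)\cdot\Gamma\big(\Phi(t,z)-\mathbf 1,\Phi(t,\ell-z)-\mathbf 1\big)\,dz\,dt .
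$$
Their integrands have no evident sign. The next lemma shows that neighbouring fronts nevertheless always attract.

**Lemma 8.** *For $e\in\{\mathbf 0,\mathbf 1\}$ there are $\gamma(e)>0$, $\tilde\gamma(e)\in\mathbb R$ and $\vartheta>0$ such that, as $\ell\to\infty$,*
$$
I_e(\ell)=F_e(\ell)+O(e^{-(\nu(e)+\vartheta)\ell}),\qquad F_e(\ell):=\big(\gamma(e)\ell^{m(e)}+m(e)\tilde\gamma(e)\big)e^{-\nu(e)\ell}.
$$

*Proof.* Exchanging the species turns $I_{\mathbf 1}$ into $I_{\mathbf 0}$, so let $e=\mathbf 0$. Insert (20) for $\Phi(t,-z-\ell)$. The function $|\psi||\Phi|e^{-(\nu+\vartheta)z}$ is integrable, because $\vartheta<\alpha$. We obtain the expansion, with
$$
\gamma=\int e^{-\nu z}g(z)\,dz,\qquad g=\overline{\psi\cdot\Gamma(\Phi,h)} .
$$

It remains to show that $\gamma>0$. Put $y=\overline{\psi\cdot Dh}$. By the equations for $\psi$ and $h$, periodicity, and (5),
$$
y''=\overline{\psi\cdot(h'-f_u(t,\Phi)h)}=\nu^2y-g .
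$$
Since $y$ is bounded, $y=(2\nu)^{-1}e^{-\nu|\cdot|}*g$. Also $g=O(e^{(\nu+\vartheta)z})$ at $-\infty$. As in (19),
$$
y(z)=\frac{\gamma}{2\nu}e^{\nu z}+O(e^{(\nu+\vartheta)z})\qquad(z\to-\infty).
$$

Choose $i$ with $\mu_i=\nu$ and $h_i>0$. The adjoint system is cooperative, so $\phi_i\psi_i$ satisfies the hypothesis of (S3) with the minus sign. Since $h\ge0$ and $\psi>0$,
$$
y\ge C^{-1}\,\overline{\phi_i\psi_i}\ge C^{-1}e^{(\nu+\vartheta/2)z}\qquad(z\le0).
$$
This forces $\gamma>0$. ∎

## 7. Proof of Theorem 2

### 7.1 The law of motion

Take $L_0$ so large that both functions $F_e$ are positive and decreasing on $[L_0-1,\infty)$. Put
$$
F_j=F_{e_j}(\ell_j)\quad(0<j<N),\qquad F_0=F_N=0,\qquad\rho=\max_{0<j<N}e^{-\nu_j\ell_j}.
$$
We may assume $\alpha\le\frac12\min_e\nu(e)$. Since $\rho\ge e^{-\ell(\xi)\max_e\nu(e)}$, we can fix $\epsilon\in(0,\frac15]$ such that
$$
e^{-\alpha\ell(\xi)/2}\le\rho^{3\epsilon},\qquad e^{-\vartheta\ell(\xi)}\le\rho^{3\epsilon}.\tag{21}
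$$
Define the thinner tube
$$
\mathcal K=\{u\in\mathcal T:\|w\|\le\rho^{1-2\epsilon}\}.
$$

**Lemma 9.** *An orbit can leave $\mathcal K$ only when a gap falls below $L_0$. Every backward orbit lies in $\mathcal K$. For $u\in\mathcal K$,*
$$
\xi_j^+-\xi_j=\tau(F_j-F_{j-1})+O(\rho^{1+\epsilon}).\tag{22}
$$

*Proof.* Lemma 7 and its counterpart at $\mathbf 1$ give
$$
|\Phi_i-e_i|\le Ce^{-(1-\epsilon)\nu_i(x-\xi_i)_+},\qquad|\Phi_k-e_{k-1}|\le Ce^{-(1-\epsilon)\nu_{k-1}(\xi_k-x)_+}.\tag{23}
$$
It follows that
$$
|E_{i,i+1}|\le C\rho^{1-\epsilon}e^{-\alpha\operatorname{dist}(x,[\xi_i,\xi_{i+1}])},\qquad|E_{ik}|\le C\rho^{1-\epsilon}e^{-\alpha\ell(\xi)}\quad(k\ge i+2).\tag{24}
$$
The second bound uses
$$
\nu_i(x-\xi_i)_++\nu_{k-1}(\xi_k-x)_+\ge\min(\nu_i,\nu_{k-1})(\ell_i+\ell_{k-1}).
$$
In particular $\|E\|\le C\rho^{1-\epsilon}$.

Put $s=\|w\|\rho^{-(1-2\epsilon)}$. On $\mathcal T$ we have $|\xi^+-\xi|\le C\omega(u)$, so we may assume $\frac23\le\rho^+/\rho\le\frac32$. Then (13) gives $s^+\le\frac38s+C\rho^\epsilon$. For large $L_0$, this implies
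$$
s^+-1\le\tfrac12(s-1),
$$
which proves the first assertion. On a backward orbit, $s_k\le C(3/2)^{|k|}$ with $C$ depending on the orbit. Iterating from $-\infty$ gives $s_k\le1$, which is the second assertion.

On $\mathcal K$, the error in (12) is
$$
O\big((\rho^{3\epsilon}+\rho^{1-2\epsilon})\rho^{1-2\epsilon}\big)=O(\rho^{1+\epsilon}).
$$
By (21), (24) and the decay of $\psi_j$, every term of (11) other than $E_{j-1,j}$ and $E_{j,j+1}$ also contributes $O(\rho^{1+\epsilon})$. For these two terms, when present, the substitution $z=\sigma_j(x-\xi_j)$ gives
$$
-\sigma_j\int_0^\tau\!\!\int\psi_j\cdot E_{j,j+1}=\tau I_{e_j}(\ell_j),\qquad
-\sigma_j\int_0^\tau\!\!\int\psi_j\cdot E_{j-1,j}=-\tau I_{e_{j-1}}(\ell_{j-1}).
$$
Lemma 8 and (21) now give (22). ∎

### 7.2 Asymptotics

For $0<j<N$ put $X_j=F_j/\beta_j$. Let $\Lambda$ and $\underline\Lambda$ be the largest and smallest of these numbers. Then $\rho\le C\Lambda$. Also $(\log F_e)'=-\nu(e)+O(1/\ell)$. So on $\mathcal K$, (22) gives
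$$
\log\frac{X_j^+}{X_j}=\tau\nu_j\big(2F_j-F_{j-1}-F_{j+1}\big)+o(\Lambda),
$$
uniformly as $\ell(\xi)\to\infty$. Apply this at an index where $X_j$ is largest, and at one where it is smallest. By (3),
$$
\log\frac{\Lambda^+}{\Lambda}\ge\tau\Lambda+o(\Lambda),\qquad\log\frac{\underline\Lambda^+}{\underline\Lambda}\le\tau\underline\Lambda+o(\Lambda).\tag{25}
$$
The first inequality implies, for large $L_0$,
$$
\frac1{\Lambda^+}\le\frac1\Lambda-\tau+o(1)\le\frac1\Lambda-\frac\tau2 .\tag{26}
$$
Thus $\Lambda$ increases along orbits in $\mathcal K$.

On a backward orbit, (26) first gives $\Lambda_k\to0$ as $k\to-\infty$. So all gaps diverge, and **every backward orbit defines an $N$-front solution.** Using (26) again,
$$
\limsup_{k\to-\infty}|k|\tau\Lambda_k\le1 .
$$

Put $Y_k=\log(|k|\tau\underline\Lambda_k)$. The second inequality in (25) now gives
$$
Y_{k+1}-Y_k\le\frac{e^{Y_k}-1+o(1)}{|k|}.
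$$
Fix $\eta>0$. There are $k_*<0$ and $\eta'>0$ such that $k<k_*$ and $Y_k\le-\eta$ imply $Y_{k+1}\le Y_k-\eta'/|k|$. If $Y_k\le-\eta$ held for arbitrarily negative $k$, divergence of the harmonic series would force $Y_{k_*}=-\infty$. Hence $\liminf Y_k\ge0$. We conclude that
$$
|k|\tau\,F_{e_j}(\ell_j^k)\to\beta_j\qquad(0<j<N).
$$
Taking logarithms,
$$
\nu_j\ell_j^k=\log|k\tau|+m_j\log\ell_j^k+\log(\gamma_j/\beta_j)+o(1).
$$
In particular $\log\ell_j^k=\log\log|k\tau|-\log\nu_j+o(1)$. This proves (4) at the times $k\tau$.

Summing (22) over $j$ cancels the main terms. The increments of $\sum_j\xi_j^k$ are therefore $O(|k|^{-1-\epsilon})$, so this sum converges. By (17) and (9), both conclusions extend to all times and to every admissible choice of $\xi(t)$. This proves (b).

Part (c) follows from Lemma 2(b) and (c), after a reflection if necessary.

### 7.3 Existence and parametrization

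Let $u_\eta$ be the componentwise truncation of $U_\eta$ to $[0,1]^2$. We claim that
$$
\|u_\eta-U_\eta\|\le C\rho(\eta)^{1-\epsilon}.
$$
Consider the intervals $[\eta_j,\eta_{j+1}]$, with the first extended to $-\infty$ and the last to $+\infty$. On the $j$-th interval, (23) gives
$$
U_\eta=\Phi_j+\Phi_{j+1}-e_j+O(\rho^{1-\epsilon}).
$$
Since $a+b-1\le ab$ for $a,b\in[0,1]$, the main term lies within $|\Phi_j-e_j|\,|\Phi_{j+1}-e_j|\le C\rho^{1-\epsilon}$ of $[0,1]^2$. This proves the claim.

By Lemma 4, there is $L_1>L_0+1$ such that $\ell(\eta)\ge L_1$ implies $u_\eta\in\mathcal K$ and $|\Xi(u_\eta)-\eta|\le\frac12$.

Fix $n$ and write $\xi^k(\eta)=\Xi(S^ku_\eta)$. Let
$$
\Omega=\{\eta:\ \ell(\eta)>L_1,\ \ S^ku_\eta\in\mathcal K\ \text{ and }\ \ell(\xi^k(\eta))>L_1\ \text{ for }0\le k\le n\}.
$$
By Lemma 9 and continuity, $\Omega$ is open. It contains $\{\ell>L_1+n+1\}$, because gaps change by at most $1$ in each step. The map $G=\xi^n$ is continuous on $\overline\Omega$, and $|G(\eta)-\eta|\le n+1$. In particular $G$ is proper.

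If $\eta\in\partial\Omega$, then $\ell(\xi^k(\eta))\le L_1+1$ for some $k\le n$. Since $\Lambda$ increases along the orbit, $\Lambda(G(\eta))$ has a positive lower bound independent of $n$ and $\eta$. Hence $\ell(G(\eta))\le L$ on $\partial\Omega$, with **$L$ independent of $n$**.

The Brouwer degree $\deg(G,\Omega,\xi)$ is therefore constant on the convex set $\{\ell(\xi)>L\}$. When $\ell(\xi)$ is very large, the straight homotopy from $G$ to the identity avoids $\xi$ on $\partial\Omega$. So the degree is $1$. Thus for every $\xi$ with $\ell(\xi)>L$ and every $n$, there is $\eta^{(n)}\in\Omega$ with $G(\eta^{(n)})=\xi$.

Start (1) from $u_{\eta^{(n)}}$ at time $-n\tau$. At each time $k\tau$ with $-n\le k\le0$, this solution lies in $\mathcal K$, and its position vector is within $|k|$ of $\xi$. Along a subsequence, the solutions converge locally uniformly to an entire solution $W^\xi$, and the positions converge for each $k$.

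The inequalities defining $\mathcal K$ pass to the limit. So does the orthogonality condition, by dominated convergence. Hence $(W^\xi(k\tau))_{k\le0}$ is a backward orbit, with
$$
\Xi(W^\xi(0))=\xi,\qquad\|W^\xi(0)-U_\xi\|\le\rho(\xi)^{1-2\epsilon}.
$$
By Section 7.2, $W^\xi$ is an $N$-front solution.

The identity $\Xi(W^\xi(0))=\xi$ gives injectivity, and Lemma 6 gives Lipschitz dependence. Finally, let $u$ be any $N$-front solution of this type. For large $n$, the sequence $(u(k\tau-nT))_{k\le0}$ is a backward orbit whose final position $\xi$ has $\ell(\xi)>L$. By Lemma 6, $u(\cdot-nT,\cdot)=W^\xi$. This proves (a). ∎

## 8. Proof of Theorem 3

Take $\varepsilon_*=\varepsilon_0/2$. The two constants and all $N$-front solutions clearly satisfy the condition. Conversely, suppose $u$ satisfies it, and put
$$
Z(t)=\{x:\operatorname{dist}(u(t,x),\{\mathbf 0,\mathbf 1\})>\varepsilon_0\}.
$$
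Call an integer $N'\ge0$ *admissible* if there are $R'<\infty$ and $t_n\to-\infty$ such that each $Z(t_n)$ is covered by $N'$ intervals of length $R'$.

Since $u_x$ is bounded, each point of $Z(t)$ is the centre of an interval of fixed length on which $\operatorname{dist}(u,\{\mathbf 0,\mathbf 1\})>\varepsilon_*$. Along a sequence $t_n\to-\infty$, the hypothesis bounds the number of such intervals that can be disjoint. A maximal disjoint family then shows that admissible integers exist. Let $N$ be the least one.

If $N=0$, each $u(t_n)$ is within $\varepsilon_0$ of a single state. By Lemma 2(a), $u\equiv\mathbf 0$ or $u\equiv\mathbf 1$. Assume from now on that $N\ge1$.

*Step 1: the solution enters the tube at arbitrarily early times.* Let $x_1^n\le\dots\le x_N^n$ be the centres of the covering intervals. Their gaps tend to infinity. Otherwise two intervals could be merged along a subsequence, contradicting minimality.

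After passing to a subsequence, $u(t_n)$ is within $\varepsilon_0$ of fixed states $e_0,\dots,e_N$ on the successive complementary intervals. We do not yet know that these states alternate.

Write $t_n=k_n\tau+s_n$ with $k_n\in\mathbb Z$ and $0\le s_n<\tau$. Along a further subsequence, $s_n\to s$, and $u(k_n\tau+t,x_j^n+x)$ converges locally uniformly to a solution $v_j$ for each $j$. By Lemma 2(b) and (c),
$$
\|v_j(t)-V_j(t)\|\to0\qquad(t\to\infty).
$$
Here $V_j$ is a standing front from $e_{j-1}$ to $e_j$ if these states differ, and $V_j=e_j$ otherwise.

Let $J_j^n$ be the set of points for which $x_j^n$ is a nearest centre. For fixed $t\ge\tau$, we claim that
$$
\limsup_{n\to\infty}\ \sup_{x\in J_j^n}|u(k_n\tau+t,x)-V_j(t,x-x_j^n)|\le\|v_j(t)-V_j(t)\|+Ce^{-\lambda t}.\tag{27}
$$
Take any points $y_n\in J_j^n$ and pass to a subsequence. If $y_n-x_j^n$ is bounded, use the convergence to $v_j$. If $y_n-x_j^n\to+\infty$, every limit of $u(k_n\tau+\cdot,y_n+\cdot)$ is within $\varepsilon_0$ of $e_j$ on the whole line at time $s$, so Lemma 2(a) applies. The case $y_n-x_j^n\to-\infty$ is the same with $e_{j-1}$. This proves (27).

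Choose $t=k\tau$ with $k$ fixed and large, so that the right side of (27) is as small as we wish. If some $V_j$ were constant, the sets $Z((k_n+k)\tau)$ would be covered, for large $n$, by $N-1$ intervals of bounded length. This contradicts minimality.

So the states alternate. By (27) and Lemma 4, $u((k_n+k)\tau)$ lies in the tube $\mathcal T$ for $N$ fronts of type $e_0$, for all large $n$.

*Step 2: the solution stays in the tube.* Let $k_n'\in\mathbb Z\cup\{+\infty\}$ be the first index after $k_n+k$ at which the orbit is outside $\mathcal T$. If $k_n'$ is finite, Lemma 5 gives
$$
u(k_n'\tau)=U_\xi+w,\qquad\|w\|\le\varepsilon_0/2,\qquad L_0-1\le\ell(\xi)<L_0 .
$$
Then $Z(k_n'\tau)$ lies within a fixed distance of the points $\xi_j$, and two of these points are less than $L_0$ apart. So $Z(k_n'\tau)$ is covered by $N-1$ intervals of length independent of $n$.

By minimality of $N$, the sequence $k_n'$ is bounded below. Since $k_n+k\to-\infty$, we get $u(i\tau)\in\mathcal T$ for all sufficiently negative integers $i$. After a time shift, this is a backward orbit. By Section 7.2, or by (18) if $N=1$, $u$ is an $N$-front solution. ∎
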